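\documentclass[10pt,oneside,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gl}{\mathrm{gl}}
\renewcommand{\sl}{\mathrm{sl}}
\newcommand{\osp}{\mathrm{osp}}
\newcommand{\spe}{\mathrm{spe}}
\newcommand{\psl}{\mathrm{psl}}
\newcommand{\psq}{\mathrm{psq}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
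\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\en}{end}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}

\title{Lie Superalgebras and Supergroups of Tame Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $\g$ be a finite-dimensional Lie superalgebra over~$\CC$, simple or not.
The problem of listing its finite-dimensional indecomposable modules is either
tame or wild (see \S\ref{sec:type}), and so far the answer has been found one
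series at a time. Germoni~\cite{Ger1} showed that $\sl(1|n)$ is tame and that
$\sl(m|n)$ is wild for $m,n\ge2$. Shomron~\cite{Sho} showed that every block of
$W(n)$ is wild for $n\ge3$. Blocks of orthosymplectic and exceptional algebras
are described in~\cite{Ger2,GS,Mar}, and those of $\mathrm q(2)$, $\mathrm{sq}(3)$
and $\mathrm q(3)$, with semisimple action of the even part, in~\cite{MM,GrS}.
For Lie algebras the question was settled by Makedonskyi~\cite{Mak}.

In this paper we decide it for every~$\g$. We prove (Theorem~\ref{thm:lie}) that
$\g$ is tame exactly when $\g\cong\s\oplus\fa$, where $\s$ is a direct sum of simple
Lie algebras and copies of $\osp(1|2k)$, and $\fa$ is one of
\begin{equation}\label{list}
\begin{gathered}
0,\quad \CC,\quad \CC^{0|1},\quad \CC^{0|2},\quad \sl(2)\ltimes\CC^{0|2},\quad
\mathrm q(1),\quad \sl(1|1),\\
\sl(1|n)\ (n\ge2),\quad \osp(2|2n),\quad \osp(3|2n),\quad \osp(m|2)\ (m\ge3),\quad
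D(2,1;\alpha),\quad G(3),\quad F(4),\\
\spe(2),\quad \widehat{\spe}(2),\quad \mathrm q(2),\quad \psq(3),\quad \mathrm{sq}(3).
\end{gathered}
\end{equation}
Here $\widehat{\spe}(2)$ is a central extension defined in \S\ref{sec:list}. No
semisimplicity is assumed of the modules.

This follows from our main result, Theorem~\ref{thm:main}, which determines the
representation type of every complex affine algebraic supergroup. It is the
counterpart of the theorem of Bondarenko and Drozd~\cite{BD} on finite groups.
By Deligne's theorem~\cite{Del}, it covers all finitely generated symmetric tensor
categories of moderate growth over~$\CC$.

Secondly, we show that \emph{every} block is wild once the radical of $\g_\ev$ has
dimension at least two. This includes all four series of Cartan type. We use
Drozd's notion of wildness; for $W(n)$, Shomron works with a stronger one, which
asks for a full embedding. For the remaining wild supergroups we do not determine
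which individual blocks are wild; see \cite[Conjecture~8.9.1]{BKN} for that question.

The proof of wildness starts from Shomron's idea of producing many extensions
between generic Kac modules. We make these extensions on a subquotient of a Levi
subgroup and carry them back by Zuckerman functors. The proof of tameness uses the
splitting subgroups of Serganova and Sherman~\cite{SS} (see also~\cite{SSV}) as
Sylow subgroups are used for finite groups.

\section{Conventions}

Modules are graded, morphisms are even, and $\Pi$ is the change of parity. All
modules are finite-dimensional, apart from those built from Verma modules in
\S\ref{sec:kac} and the lattices in \S\ref{sec:tame}. We write $\hom$, $\en$ and $\ext$ for
the dimensions of $\Hom$, $\End$ and $\Ext^1$. For odd $x$ we put $x^2=\frac12[x,x]$.

By $G$ we denote a connected affine algebraic supergroup with Lie superalgebra~$\g$.
A $G$-module is a $\g$-module with a compatible rational action of the even
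subgroup~$G_\ev$, and $\ind$ is the functor $U(\g)\otimes_{U(\g_\ev)}-$. Fix a Levi
decomposition $G_\ev=L\ltimes U$, with Lie algebras $\fl$ and~$\fu$, and a maximal
torus $T\subseteq L$. We call $G$ \emph{quasireductive} if $U=1$. Subgroups are closed,
and ``reductive'' always means purely even and reductive. The centre of $\fl$ is $\fz(\fl)$.

Let $F(\mu)$ be the simple $L$-module of highest weight~$\mu$. Take a box $\Omega$ of
side $r$ in the weight lattice, translated far into the dominant chamber, and put
$N_r=\bigoplus_{\mu\in\Omega}F(\mu)$. For a fixed even $L$-module $X$, the product
$X\otimes F(\mu)$ is the sum of the $F(\mu+\gamma)$ over the weights $\gamma$ of~$X$. Hence
\begin{equation}\label{box}
\hom_L(X\otimes N_r,N_r)=(\dim X+o(1))\en(N_r)\qquad(r\to\infty).
\end{equation}

\section{Families and representation type}\label{sec:type}

A finite-dimensional algebra is \emph{tame} if, in each dimension, its indecomposable
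modules lie in finitely many families with at most one parameter; thus finite type
counts as tame. It is \emph{wild} if it has a bimodule, free of finite rank over
$\CC\langle a,b\rangle$, tensoring with which preserves indecomposability and
non-isomorphism of finite-dimensional $\CC\langle a,b\rangle$-modules. Exactly one of
these holds~\cite{Drozd}. Graded modules are treated as modules over the smash
product with~$\ZZ_2$.

We call $\g$ wild if some finite-dimensional quotient of $U(\g)$ is wild, and $G$ wild
if the dual of some finite-dimensional subcoalgebra of $\CC[G]$ is wild. Otherwise
they are tame. The same words apply to a block, using only the modules in it.

Let $E_\xi$ be an algebraic family of $G$-modules, where $\xi$ runs over a smooth
irreducible affine variety~$\mathcal X$. Differentiation gives maps
$T_\xi\mathcal X\to\Ext^1(E_\xi,E_\xi)$. Their rank at a general point is the
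\emph{number of moduli} of the family. The following is standard (cf.~\cite{dlP}).

\begin{prop}\label{moduli}
A supergroup, or a block, is wild if and only if for some $d$ it has a family of
$d$-dimensional modules with more than $d$ moduli.
\end{prop}
\begin{proof}
A family involves finitely many functions on $G$, so it is a family of modules over one
finite-dimensional algebra. Let $Y$ be the closure of the union of the orbits of
its members in the variety of modules. By generic smoothness, the number of moduli is
the codimension of a general orbit in~$Y$. For a tame algebra, all $d$-dimensional
modules lie in finitely many families with at most $d$ parameters, so this
codimension is at most~$d$. For a wild algebra, pairs of $p\times p$ matrices give a
family with at least $p^2$ moduli whose dimension is linear in~$p$.
\end{proof}

Call an exact linear functor \emph{separating} if it is injective on all groups
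$\Ext^1$. For example, $\Phi$ is separating if $X$ is naturally a direct summand of
$\Psi\Phi X$ for some additive functor~$\Psi$. Forgetting a grading is separating,
since the degree zero component of a splitting is a splitting.

\begin{lemma}\label{pullback}
Let $G\to H$ be a homomorphism with image $K$, and suppose that $\CC$ is a direct
summand of the $H$-module $\CC[H/K]$. Then pullback to $G$ is separating, and $G$ is
wild if $H$ is. The hypothesis holds whenever $K$ contains $\h_\od$ and the unipotent
radical of~$H_\ev$.
\end{lemma}
\begin{proof}
Coinduction from $K$ to $H$ takes the restriction of $X$ to $X\otimes\CC[H/K]$, which
has $X$ as a natural summand. So pullback is separating, and it preserves both the
dimension and the number of moduli of a family. In the last case $H$ acts on
$\CC[H/K]$ through a reductive quotient.
\end{proof}

A subgroup $K$ as in the lemma is called \emph{splitting}~\cite{SS}. Any subgroup
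containing a splitting subgroup is splitting.

\begin{lemma}\label{count}
Let $\cC$ be an exact $\CC$-linear category with finite-dimensional $\Hom$ spaces and a
separating functor $\Phi$ to $\Rep G$, or to a block of it. Suppose that $Q,A\in\cC$ satisfy
\[
\ext(Q,A)>\en(Q)+\en(A),
\]
and that some $e\in\Ext^1(Q,A)$ has $\varphi_*e\ne0$ for all nonzero $\varphi\colon A\to Q$.
Then $G$, or the block, is wild.
\end{lemma}
The second condition is empty when $\Hom(A,Q)=0$.
\begin{proof}
Let $0\to A\to E\to Q\to0$ have class $e$, and consider
\[
\Ext^1(Q,A)\to\Ext^1(Q,E)\to\Ext^1(E,E).
\]
The first kernel is a quotient of $\End Q$. The second consists of the $\psi_*e$ with
$\psi\colon A\to E$. If $\psi_*e$ comes from $\Ext^1(Q,A)$, then the composite
$\varphi\colon A\to E\to Q$ has $\varphi_*e=0$, so $\psi\in\End A$. Thus the composite map
has kernel of dimension at most $\en(Q)+\en(A)$.

Choose a finite-dimensional subspace $\mathcal X\ni e$ of $\Ext^1(Q,A)$ of larger dimension
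than this. The extensions of $\Phi Q^{\oplus p}$ by $\Phi A^{\oplus p}$ with class in
$\mathcal X\otimes\mathrm{Mat}_p$ form a family. The condition on $e$ is open and holds for
$e\otimes1$. Since $\Phi$ is separating, the estimate above shows that the family has at
least $p^2$ moduli. Its dimension is linear in~$p$.
\end{proof}

\section{The list of tame supergroups}\label{sec:list}

The superalgebra $\spe(2)$ has even part $\sl(2)$. Its odd part is spanned by a copy
$\{\psi_x\}$ of the adjoint module and an invariant element~$\partial$. By equivariance, a central
extension of it with even centre has brackets
\begin{equation}\label{spe}
[\partial,\psi_x]=x,\qquad[\psi_x,\psi_y]=\tr(xy)\,c_1,\qquad\partial^2=c_2,
\end{equation}
with $c_1,c_2$ central; for $\spe(2)$ itself, $c_1=c_2=0$. Up to isomorphism there are two
one-dimensional extensions with $c_1\ne0$. One has $c_2\ne0$ and is $\mathrm q(2)$. The other
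has $c_2=0$, and we denote it by $\widehat{\spe}(2)$. The algebras in the second row
of~\eqref{list} are the basic classical algebras \emph{of defect one}.

Put $\fd=\g_\od+[\g_\od,\g_\od]$. When $\dim U=1$, choose $\nu$ spanning $\fu$, and define a
symmetric form $B$ on $\g_\od$ by
\[
[x,y]\in B(x,y)\,\nu+\fl .
\]

\begin{thm}\label{thm:main}
Suppose that $\g$ has no ideal isomorphic to any $\osp(1|2k)$. Then $G$ is tame if and only
if $\dim U\le1$ and one of the following holds.
\begin{enumerate}
\item[(a)] $\dim\g_\od\le2$. If $U\ne1$, the form $B$ is nondegenerate.
\item[(b)] $\fd$ is a central extension, with even (possibly zero) centre, of an algebra of
defect one, of $\psq(3)$, or of $\spe(2)$. If $U\ne1$, then $[\fu,\g_\od]=0$ and the
restriction of $B$ to $[\fd,\fd]_\od$ is nonzero.
\end{enumerate}
\end{thm}

The hypotheses lose nothing. Ideals of type $\osp(1|2k)$ are direct summands of $\g$ and have
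semisimple representation theory. By Lemma~\ref{pullback} and the theorem, applied to the
quotient by them and to their centraliser, they may be discarded. We say that $G$ is \emph{listed}
if it satisfies the conditions of the theorem once they have been factored out. A disconnected
supergroup has the same type as its identity component, because restriction and induction are
both separating.

A connected normal reductive subgroup of $G$ centralises $\g_\od$ and~$U$. Therefore $G$ is listed
if and only if its quotient by such a subgroup is listed. We call $G$ \emph{reduced} if it has no
such subgroup other than $1$, and no ideal $\osp(1|2k)$.

\begin{lemma}\label{minimal}
Let $G$ be reduced, with $\dim U\le1$, and let $\m$ be a minimal ideal of~$\g$. Then either $\m$ is
abelian with $\m_\ev\subseteq\fu$, or $\m$ is classical simple with $\m_\od\ne0$, or $\m$ is a
Takiff algebra $\s\otimes\bigwedge[\theta]$ with $\s$ a simple Lie algebra.
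\end{lemma}
\begin{proof}
A nonabelian minimal ideal has the form $\s\otimes\bigwedge[\theta_1,\dots,\theta_p]$ with $\s$
simple~\cite{Cheng}. As $\dim U\le1$, the algebra $[\fl,\fl]$ centralises the radical
$\fz(\fl)+\fu$ of $\g_\ev$. So a Levi subalgebra of $\m_\ev$ centralises the radical of $\m_\ev$.
This excludes $p\ge2$, the case $p=1$ with $\s_\od\ne0$, and the Cartan types.

If $\m$ is abelian, an element of $\m_\ev$ is $\ad$-nilpotent and has the form $z+u$ with
$z\in\fz(\fl)$, $u\in\fu$. Nilpotence gives $[z,\fu]=0$, so $z$ is its semisimple part and
$\ad z=0$. Since $G$ has no central torus, $z=0$.
\end{proof}

We recall the outer derivations of these algebras~\cite{Kac}. For a Takiff algebra they are spanned by
$\partial_\theta$ and $\theta\partial_\theta$. For $\psq(n)$ there is one, which is odd and gives
$\mathrm{pq}(n)$. For $\spe(n)$ and $\psl(n|n)$, $n\ge3$, there is one, which is a grading. For
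$\psl(2|2)$ they form $\sl(2)$. The other classical simple algebras have none.

\section{Kac modules}\label{sec:kac}

In this section $G$ is quasireductive.

\begin{definition}
The supergroup $G$ has \emph{excess at least $e$} if there are a cocharacter of $T$, with
centraliser $C\subseteq G$, and a subtorus $Z\subseteq T$ central in $C$, such that:
\begin{enumerate}
\item some weight $\lambda$ which is trivial on $Z$ is regular for $G_\ev$;
\item the odd part of $\fc=\operatorname{Lie}(C/Z)$ is a direct sum $\fc^+\oplus\fc^-$ of
$C_\ev$-submodules with $[\fc^+,\fc^+]=[\fc^-,\fc^-]=0$ and $\dim\fc^+-\dim\fc^-\ge e$.
\end{enumerate}
\end{definition}
These lower bounds add under direct products.

\begin{prop}\label{excess}
If $G$ has excess at least $3$, then $G$ is wild.
\end{prop}
\begin{proof}
Grade $\fc$ with $\fc^\pm$ in degree $\pm1$. The cocharacter defines a parabolic subalgebra
$\mathfrak p\subseteq\g$; choose a Borel subalgebra of $\g_\ev$ inside it. Let $\Omega$ be a box of
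side $r$ in the weight lattice of $T/Z$, translated by a very large multiple of~$\lambda$. Every
highest weight below is within a fixed distance of $\Omega$. Thus all of them lie deep inside one Weyl
chamber of $G_\ev$, not necessarily the dominant one. The corresponding Verma modules, over $\fc_\ev$
or over $\g_\ev$, are separated by their central characters, so every Verma flag of a weight module
that we meet splits.

Let $N$ be the sum of the Verma modules over $\fc_\ev$ with highest weights in $\Omega$. Put
$\mathfrak k=\fc_\ev\oplus\fc^+$, let $\fc^+$ act trivially on $N$, and form the graded Kac modules
\[
Q=U(\fc)\otimes_{U(\mathfrak k)}N,\qquad A=U(\fc)\otimes_{U(\mathfrak k)}N',
\]
where $N$ has degree $0$ and $N'$ is $\Pi N$ placed in degree~$1$. Let $\cC$ be the category of graded
$\fc$-modules which, over $\fc_\ev$, are finite direct sums of Verma modules with the highest weights
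occurring in $Q$. Comparing degrees gives $\Hom(A,Q)=0$ and $\en(Q)=\en(A)=|\Omega|$. Moreover
$\Ext^1(Q,A)=\Ext^1_{\mathfrak k}(N,A)$. The inclusion $N'\subseteq A$ gives an exact sequence
\[
\Hom_{\fc_\ev}(N,\fc^-\otimes N')\to\Hom_{\fc_\ev}(\fc^+\otimes N,N')\to\Ext^1(Q,A).
\]
Counting as in~\eqref{box}, we get $\ext(Q,A)\ge(3-o(1))|\Omega|$. By Lemma~\ref{count} it remains to
find a separating functor $\cC\to\Rep G$.

Forget the grading and apply $U(\g)\otimes_{U(\mathfrak p)}-$. This is separating, because taking
coinvariants for the opposite nilradical recovers the module. The resulting $\g$-modules are finite
direct sums of Verma modules $\Delta(\mu)$ over $\g_\ev$.

The derived Zuckerman functors $\Gamma^i$, from $(\g_\ev,T)$-modules to $G_\ev$-modules, commute with
tensoring by finite-dimensional modules. They take a $(\g,T)$-module $X$ to a $G$-module, with $\g_\od$
acting by $\Gamma^i$ of the action map $\g_\od\otimes X\to X$ (see~\cite{Santos}). By the theorem of
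Bott and Kostant, our chamber determines $i$ and a Weyl group element $w$ such that
$\Gamma^i\Delta(\mu)=F(w\cdot\mu)$ for all our weights~$\mu$. So, for our modules $X$ and $Y$, the
functor $\Gamma^i$ is bijective on $\Hom_{\g_\ev}(X,Y)$ and on $\Hom_{\g_\ev}(\g_\od\otimes X,Y)$.
It is therefore bijective on $\Hom_\g(X,Y)$. It is exact on our sequences, since these split over
$\g_\ev$. Hence it is separating.
\end{proof}

For a classical simple algebra $\m$, let $H(\m)\subseteq\Aut\m$ be the connected subgroup with Lie
superalgebra $(\Der\m)_\ev\oplus\m_\od$. It is quasireductive.

\begin{lemma}\label{table}
Let $\m$ be classical simple, with $\m_\od\ne0$ and $\m\not\cong\osp(1|2k)$. Then $H(\m)$ has excess at
least~$2$. It has excess at least $3$ unless $\m$ has defect one or is $\psq(3)$. The supergroup
$\mathrm{PQ}(n)$ has excess at least $3$ for $n\ge3$.
\end{lemma}
\begin{proof}
Let $\m\ne\psl(2|2)$ be basic, and put $d=1$ if it has defect one and $d=2$ otherwise. Choose linearly
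independent, mutually orthogonal isotropic roots $\beta_1,\dots,\beta_d$. Their span is totally
isotropic, so it contains no even root. Let $C$ have as roots those in this span, and let $Z$ be the
torus generated by the lines $[\m_{\beta_i},\m_{-\beta_i}]$. Then $\fc_\od$ is abelian, of dimension at
least $2d$, and we take $\fc^+=\fc_\od$. We need a regular weight orthogonal to the~$\beta_i$. For
$D(2,1;\alpha)$ take $\beta_1$. Otherwise the invariant form is rational, and a general rational weight
orthogonal to the $\beta_i$ is regular, because even roots are not isotropic.

For $\m=\psl(2|2)$ the even part of $H(\m)$ is isogenous to $\mathrm{SL}(2)^3$, the third factor being
outer, and $\m_\od=\CC^2\otimes\CC^2\otimes\CC^2$. Let $Z$ be generated by $h_1-h_2$, the difference of
the first two coroots, and let $C$ be its centraliser. The odd weights of $C$ are $\pm(1,1,\pm1)$, and
their brackets lie in $\CC(h_1-h_2)$. With $\lambda=(2,2,2)$ we get excess at least~$4$.

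For $\m=\spe(n)$ take $C=H(\m)$ and $Z=1$. The two halves of the odd part are $S^2\CC^n$ and
$\bigwedge^2(\CC^n)^*$, which gives excess at least~$n\ge3$.

For $\mathrm{PQ}(n)$ put $k=\lfloor n/2\rfloor$. Let $C$ be the image of $\mathrm Q(2)^k\times\mathrm Q(1)^{n-2k}$,
let $Z$ be its central torus, and take $\lambda=(1,-1,2,-2,\dots,k,-k)$, followed by $0$ if $n$ is odd.
Then $\fc=\spe(2)^{\oplus k}\oplus\CC^{0|n-2k}$. Put the $k$ elements $\partial$ in $\fc^-$, and the
$\psi$'s and the last summand in~$\fc^+$. The excess is at least $2k+(n-2k)=n$.

For $\psq(n)$ we use the subalgebra of $\fc$ on which the odd trace vanishes. If $n=2k$ this removes one
dimension from $\fc^-$, and the excess is at least $2k+1$. If $n=2k+1$ the subalgebra is isomorphic to
$\spe(2)^{\oplus k}$, and the excess is at least~$2k$.
\end{proof}

\section{Extensions along the unipotent radical}

\begin{thm}\label{blocks}
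If $\dim U\ge2$, then every block of $\Rep G$ is wild.
\end{thm}
\begin{proof}
Put $V=U/[U,U]$, so that $\dim V\ge2$. Let $L'$ be the image of $L$ in $\GL(V)$, and consider the
quotient $H=L'\ltimes V$ of~$G_\ev$. We use only even $H$-modules. For simple ones,
$\Ext^1_H(X,Y)=\Hom_{L'}(V\otimes X,Y)$. Every simple $L'$-module occurs in a tensor product of copies of
$V$ and $V^*$, so these modules form a single block.

Let $S$ be a simple module in the given block of $\Rep G$, and let $\Phi X$ be the component of
$\ind(S\otimes X)$ in that block. Over $G_\ev$ we have $\ind(S\otimes X)\cong Y\otimes X$ naturally, where
$Y=\bigwedge\g_\od\otimes S$. Thus $\Phi X$ is the image of a natural idempotent on $Y\otimes X$. Its
ordinary partial trace over $Y$ is a natural endomorphism $\tau_X$ of $X$, and it factors naturally
through $Y^*\otimes\Phi X$. A natural endomorphism has a single eigenvalue on a block. Here that
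eigenvalue is $\tau_\CC=\dim\Phi\CC$, which is nonzero because $\ind S$ maps onto~$S$. So $\tau$ is
invertible, and $\Phi$ is separating.

Now grade $H$-modules with $V$ in degree $1$, and let $O_j$ be the module of polynomial functions on $V$ of
degree at most~$j$. Take $N_r$ for the group $L'$. Let $A=O_1\otimes N_r$, and let $Q$ be $N_r$ placed in
degree~$-2$. Then $\Hom(A,Q)=0$ and $\en(A)=\en(Q)=\en(N_r)$. The inclusion $A\subset O_2\otimes N_r$ embeds
$\Hom(N_r,S^2V^*\otimes N_r)$ in $\Ext^1(Q,A)$. As $\dim S^2V^*\ge3$, Lemma~\ref{count} applies for large $r$
by~\eqref{box}.
\end{proof}

\begin{lemma}\label{ladder}
Let $\dim U=1$. Let $\pi\colon G\to H$ be a homomorphism with $\pi(U)=1$, and let $M$ be a connected normal
subgroup of $G$ not containing~$U$. If $\m$ has an odd element $x$ with $x^2=0$ and $\pi(x)\ne0$, then $G$ is wild.
\end{lemma}
\begin{proof}
The group $M_\ev$ is normal in $G_\ev$ and meets $U$ trivially. So it is reductive, lies in $L$, and
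centralises~$U$. The action of $L$ on $U$ therefore gives a homomorphism from $(G/M)_\ev$ to
$\Aff=\mathbb G_m\ltimes\mathbb G_a$ which maps $U$ onto $\mathbb G_a$.

Let $\cC$ be the category of morphisms $f\colon I\to J$ of even $\Aff$-modules. Induction from $(G/M)_\ev$ to
$G/M$ turns $f$ into $\tilde f\colon\tilde I\to\tilde J$. Put $P=U(\h)\otimes_{U(\h_\ev)}\CC$, and let $P'$ be
the kernel of $P\to\CC$. Define the $G$-module $\Phi(f)$ as the pushout of
\[
P\otimes\tilde I\longleftarrow P'\otimes\tilde I\xrightarrow{\ 1\otimes\tilde f\ }P'\otimes\tilde J .
\]
This is an exact functor of~$f$, and we claim that it is separating.

Over $K=G_\ev M$, the morphism $f$ is a natural summand of~$\tilde f$. So $\Phi(f)$ has as a natural summand the
pushout $\Phi_0(f)$ made with $f$ in place of~$\tilde f$. This is a module over $\pi(K)\times\Aff$, and pullback
from that group to $K$ is separating by Lemma~\ref{pullback}. Finally, $P$ is free over $\CC[x]/(x^2)$. Hence
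$\Phi_0(f)$, regarded as a module for $\pi(x)$ and $\Aff$, has the natural summand $I\oplus\Pi J$ on which $x$ acts
by~$f$. The claim follows.

For $p\le q$, let $[p,q]$ be the uniserial $\Aff$-module with weights $p,p+1,\dots,q$ from top to socle. The space
$\Hom([p,q],[p',q'])$ has dimension one if $p'\le p\le q'\le q$, and is zero otherwise. Take
\[
I=\bigoplus_{i=1}^3\,[-i,\,3+i],\qquad J=\bigoplus_{j=1}^3\,[-3-j,\,j].
\]
Then $\en(I)=\en(J)=3$ and $\hom(I,J)=9$. Lemma~\ref{count} applies to $Q=(I\to0)$ and $A=(0\to J)$.
\end{proof}

\begin{lemma}\label{abelian}
Let $U$ have dimension one and lie in an abelian normal subgroup $M$ with $M_\ev=U$ and $\dim\m_\od\ge2$. Then
$G$ is wild. The supergroup $\GL(1|1)\ltimes\CC^{1|1}$ is also wild.
\end{lemma}
\begin{proof}
The quotient $\bar G=G/M$ is quasireductive, and $P=\ind(N_r\oplus\Pi N_r)$ is a projective $\bar G$-module. By
adjunction and~\eqref{box}, the ratio $\en(\m\otimes P)/\en(P)$ tends to $(\dim\m)^2\ge9$. Choose $r$ so that it
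exceeds $4$, and put $Q=P\oplus P$ and $A=\m\otimes P$. Since $Q$ is projective over $\bar G$, the Hochschild--Serre
sequence gives $\Ext^1_G(Q,A)=\Hom_{\bar G}(\m\otimes Q,A)$. Therefore
\[
\ext(Q,A)=2\en(\m\otimes P)>4\en(P)+\en(\m\otimes P)=\en(Q)+\en(A).
\]
Any surjection $e\colon\m\otimes Q\to A$ satisfies the remaining condition of Lemma~\ref{count}.

For the second supergroup put $C_i=\Pi^i\mathrm{Ber}^{\otimes i}$ and $D_i=\CC^{1|1}\otimes C_i$. These are pairwise
non-isomorphic simple modules, and $\Ext^1(C_i,C_{i\pm1})$ and $\Ext^1(C_i,D_i)$ are nonzero. Take
\[
Q=\bigoplus_{i=1}^5C_{2i}^{\oplus2},\qquad
A=\bigoplus_{i=0}^5C_{2i+1}^{\oplus2}\oplus\bigoplus_{i=1}^5D_{2i}.
\]
Then $\Hom(A,Q)=0$, $\ext(Q,A)\ge50$, $\en(Q)=20$ and $\en(A)=29$.
\end{proof}

\section{Wildness}

We now prove the necessity of the conditions in Theorem~\ref{thm:main}. Quotients of tame supergroups are tame,
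so it is enough to treat reduced supergroups.

\begin{prop}\label{qr}
A tame quasireductive supergroup is listed. If it has no ideal $\osp(1|2k)$ and satisfies~(a), then
$[\g_\od,\g_\od]$ is central in~$\g$.
\end{prop}
\begin{proof}
Assume first that $G$ is reduced. Let $V=\{\,x\in\g_\od\mid[x,\g_\od]=0\,\}$, an abelian ideal, and let
$\m_1,\dots,\m_p$ be the nonabelian minimal ideals. Choose an $L$-stable complement $V'$ to $V$ in $\g_\od$
containing every $(\m_i)_\od$. Then $\g=(\g_\ev\oplus V')\ltimes V$, and $\fd'=V'+[V',V']$ is an ideal. By
Lemma~\ref{minimal} every abelian minimal ideal lies in $V$, so $\fd'$ contains none. It follows that $\fd'$
embeds in $\bigoplus_i\Der\m_i$.

If $\g$ induced an odd outer derivation on some $\m_i\cong\psq(n)$, then $G$ would be wild, by Lemmas~\ref{pullback}
and~\ref{table} and Proposition~\ref{excess} applied to $\mathrm{PQ}(n)$. So $G$ maps to $H(\m_i)$ for each simple~$\m_i$.

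Let $H'$ be the image of $G$ in the product of the automorphism groups of the Takiff ideals
$\s_j\otimes\bigwedge[\theta_j]$. Its odd part is $\bigoplus_j\s_j\theta_j\oplus D$, with
$D\subseteq\bigoplus_j\CC\partial_{\theta_j}$. Both summands are abelian, so $H'$ has excess at least
$\sum_j(\dim\s_j-1)$. Similarly, $\GL(V)\ltimes V$ has excess at least $\dim V$. The homomorphism
\[
G\longrightarrow H'\times\prod_{\m_i\text{ simple}}H(\m_i)\times\bigl(\GL(V)\ltimes V\bigr)
\]
is bijective on odd parts. By Lemma~\ref{pullback} its target is tame, and so does not have excess~$3$.

Each $\m_i$ contributes at least $2$ to the excess. One possibility is that $p=0$ and $\dim V\le2$, which is
case~(a), with $[\g_\od,\g_\od]=0$. The other is that $p=1$, $V=0$, and $\m_1$ has defect one, is $\psq(3)$, or is
$\sl(2)\otimes\bigwedge[\theta]$. Then $\fd=\m_1$ in the first two cases. In the last, $D\ne0$ because $\m_1$ is
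minimal, so $\fd=\spe(2)$. This is case~(b).

For the last assertion, passing to the reduced quotient shows that $[\g_\od,\g_\od]$ lies in a normal reductive
subgroup, so it centralises~$\g_\od$. It is then an abelian ideal of $\fl$, and hence central.
\end{proof}

\begin{thm}\label{necessity}
Every tame supergroup is listed.
\end{thm}
\begin{proof}
We use induction on the dimension. By Theorem~\ref{blocks} and Proposition~\ref{qr}, we may assume that $G$ is reduced
and $\dim U=1$. Let $M$ be minimal among nontrivial connected normal subgroups, and let $\m'\subseteq\m$ be a minimal
ideal of~$\g$. We first show that $\m$ is abelian with $\m_\ev=\fu$.

Suppose that $\m'$ is nonabelian. By minimality, $M$ is generated by $\m'$ and acts on it with finite kernel. By
Lemma~\ref{minimal}, $\ad\m'$ is the Lie superalgebra of a quasireductive supergroup. So $\m=\m'$ and $M$ is quasireductive;
in particular $U\not\subseteq M$. If $\m=\psl(2|2)$, then $G\to H(\m)$ is surjective on odd parts, and $G$ is wild by
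Lemmas~\ref{pullback} and~\ref{table}. In all other cases the unipotent elements of $(\Aut\m)_\ev$ lie in the image of
the derived group of $M_\ev$. The image of $U$ is a normal unipotent subgroup of this semisimple group, so $U$ acts
trivially on~$\m$. Since $\m\not\cong\osp(1|2k)$, it has a nonzero odd element of square zero. Lemma~\ref{ladder}, with
$H=\Aut\m$, shows that $G$ is wild, a contradiction.

So $\m'$ is abelian with $\m'_\ev\subseteq\fu$. It is then the Lie superalgebra of a subgroup, and $\m=\m'$. Suppose that
$\m$ is purely odd. Then $[\m,\g_\od]=0$, and $U$ acts trivially on the irreducible module~$\m$. Choose an $L$-stable
complement $V'$ to $\m$ in $\g_\od$, and let $\eta\colon V'\to\m$ be the $\m$-component of $\ad\nu$. The identity $[x^2,x]=0$
gives $B(x,x)\,\eta(x)=0$ for all $x\in V'$. Thus $\eta=0$ if $B\ne0$. If $B=0$, then, since $G/M$ is listed by induction,
$V'$ is the odd part of a sum of ideals $\osp(1|2k)$ of $\g/\m$. Their even parts commute with $\nu$, act trivially on $\m$,
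and have no trivial constituent in~$V'$. So again $\eta=0$. Hence $\g=(\g_\ev\oplus V')\ltimes\m$. Lemma~\ref{ladder}, with
$H=\GL(\m)\ltimes M$, gives a contradiction.

We have shown that $\m_\ev=\fu$. In particular,
\begin{equation}\label{star}
\text{every nontrivial connected normal subgroup of $G$ contains $U$.}
\end{equation}
The quotient $\bar G=G/M$ is quasireductive and listed. By Lemma~\ref{abelian}, $\dim\m_\od\le1$.

\emph{Case $\m=\fu$.} Then $[\fu,\g_\od]=0$. An ideal $\osp(1|2k)$ of $\bar\g$ would lift to $\g$, so there is none.

Suppose that $\bar G$ satisfies~(a). By Proposition~\ref{qr}, the $\fl$-component of $[\g_\od,\g_\od]$ acts trivially on
$\g_\od$. It also acts trivially on $\fu$, since $[\g_\od,\g_\od]$ and $\fu$ do. The kernel of the action of $L$ on
$\g_\od\oplus\fu$ is normal in $G$, so this component vanishes by~\eqref{star}. The radical of $B$ is now a purely odd ideal,
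and it vanishes by~\eqref{star}. So $G$ satisfies~(a).

Suppose that $\bar G$ satisfies~(b), and put $W=[\fd,\fd]_\od$. If $B(W,W)=0$, then $B(W,\g_\od)=0$; for $\spe(2)$ this follows
from $\sl(2)$-invariance. The ideal $W+[W,\g_\od]$ then lies in $\fl\oplus\g_\od$, and it generates a normal subgroup that
contradicts~\eqref{star}. So $G$ satisfies~(b).

\emph{Case $\dim\m=(1|1)$.} The algebra $\bar\g$ acts irreducibly on $\m$, and $[\fl,\fl]$ acts trivially. So some
$[\fl,\fl]$-invariant $x\in\bar\g_\od$ acts invertibly on $\m$, and $x^2$ acts by a nonzero scalar. The element $x^2$ is central
in $\bar\g$. In case~(a) this is Proposition~\ref{qr}. In case~(b), the only invariant odd elements are the multiples
of $\partial$ in~\eqref{spe}.

Thus $x^2$ generates a torus $Z\subseteq L$ which acts trivially on $\g/\m$ and by a nontrivial character on~$\m$. Hence
$\g=\g^Z\ltimes\m$. The kernel of the action of the centraliser of $Z$ on $\m$ is normal in $G$, so \eqref{star} gives
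$\g^Z\subseteq\gl(1|1)$. If $\g^Z$ has odd dimension two, then $G$ is wild by Lemmas~\ref{pullback} and~\ref{abelian}.
Otherwise $\g_\od$ is spanned by $x$ and some $y\in\m$, with $B(y,y)=0$ and $B(x,y)\ne0$. So $G$ satisfies~(a).
\end{proof}

\section{Tameness}\label{sec:tame}

\begin{prop}\label{small}
Suppose that $\g$ has no ideal $\osp(1|2)$, that $\dim U\le1$, and that (a) holds. Then $G$ is tame, and
$[\g_\od,\g_\od]\subseteq\fz(\fl)+\fu$.
\end{prop}
\begin{proof}
The inclusion is clear if $[\fl,\fl]$ acts trivially on $\g_\od$. Otherwise $\g_\od$ is the standard module of an ideal $\sl(2)$ of
$\fl$, and $S^2\g_\od$ is its adjoint module. The bracket is then zero, since otherwise $\fd\cong\osp(1|2)$.

So there is a subgroup with even part $TU$ and odd part $\g_\od$. By Lemma~\ref{pullback} we may assume that $L=T$. Choose a basis of
$\g_\od$ consisting of weight vectors. If $U\ne1$ and $\dim\g_\od=2$, choose them isotropic for $B$; this is possible because $T$
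preserves the two isotropic lines.

Consider the quiver whose vertices are the weights, with an arrow $\mu\to\mu+\operatorname{wt}(x)$ for each $\mu$ and each basis
vector~$x$. If $\g_\od=0$, use a basis of $\fu$ instead. If $\g_\od\ne0$, then $\fu\subseteq[\g_\od,\g_\od]+\fl$. So $\Rep G$ maps to the
representations of this quiver by a separating functor, which forgets only the parity.

If $\dim\g_\od\le1$, the quiver is a disjoint union of points, lines and loops. If $\dim\g_\od=2$, each basis vector has $x^2\in\fl$, and
so satisfies the relation $x^2=\mu(x^2)$ at the vertex~$\mu$. This scalar vanishes unless the arrow is a loop. The quiver with these
relations is clannish, the loops with $\mu(x^2)\ne0$ being the special loops. Clannish algebras are tame~\cite{CB}, so
Proposition~\ref{moduli} shows that $G$ is tame.
\end{proof}

The next proof uses Kostant's cubic Dirac operator~\cite{Kos} and an anticentral element in the sense of Gorelik~\cite{Gor}. Its last
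step follows the theory of blocks of defect one for finite groups.

\begin{prop}\label{order}
Let $R=\CC[[t]]$, and put $c_1=a+\alpha t$ and $c_2=b+\beta t$, where $a,b,\alpha,\beta\in\CC$ and $\alpha\ne0$. Let $\A$ be the
$R$-superalgebra generated by $\sl(2)$, the $\psi_x$ and $\partial$, with the brackets~\eqref{spe}. Then every finite-dimensional quotient
of $\A$ is tame.
\end{prop}
\begin{proof}
Let $e_1,e_2,e_3$ be an orthonormal basis of $\sl(2)$ for the trace form, with $[e_1,e_2]=\epsilon e_3$ and cyclically; then
$\epsilon^2=-2$. Write $\psi_i=\psi_{e_i}$. After inverting $c_1$, put
\[
e_i'=e_i+\epsilon c_1^{-1}\psi_j\psi_k\quad(ijk\text{ cyclic}),\qquad
D=c_1^{-1}\sum_i\psi_ie_i'-\epsilon c_1^{-2}\psi_1\psi_2\psi_3,\qquad \partial'=\partial-D .
\]
The $e_i'$ span a copy of $\sl(2)$ commuting with the $\psi_i$. The element $D$ is $\sl(2)$-invariant and satisfies $[D,\psi_x]=x$. So
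$\partial'$ supercommutes with the $\psi_i$ and the~$e_i'$. Also $D^2=(2\sum e_i'^2+1)/4c_1$. Where the $e_i'$ act through the simple module
of dimension $k$, we therefore have
\[
\partial'^2=f_k:=c_2-k^2/4c_1 ,
\]
and the modules are those of the Clifford algebra on $\psi_1,\psi_2,\psi_3,\partial'$.

Suppose that $a\ne0$, so that $c_1$ is a unit. The polynomial $4c_1c_2-k^2$ has degree at most two, and it is nonzero at the root
of~$c_1$. Hence $f_k$ is a unit times $t^j$ with $j\le2$. Graded modules over the Clifford algebra are equivalent to ungraded modules over
$R[y]/(y^2-t^j)$. This ring is $R\times R$, a power series ring, or $\CC[[u,v]]/(uv)$, and all three are tame~\cite{GP}.

Now let $a=0$. After rescaling $t$ we have $c_1=t$. We work with $\A$-modules that are finitely generated over $R$ and are sums of
finite-dimensional $\sl(2)$-modules. The modules induced from $\sl(2)$ are projective and free over $R$. So each simple module $S$ has a
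projective cover $P_S$, free over~$R$.

\emph{Simple modules.} These are killed by $t$, so they have vectors annihilated by all the~$\psi_i$. Hence, up to parity, they are quotients of
the Kac modules $K_j=F(j)\oplus\partial F(j)$, where $\dim F(j)=j+1$. For $j\ge1$, the module $K_j$ is simple and $K_j\not\cong\Pi K_j$. If $b\ne0$,
then $K_0\cong\Pi K_0$ is simple. If $b=0$, its composition factors are $\CC$ and~$\Pi\CC$.

Over $\KK=\CC((t))$, the element $tf_k$ is a square, so our Clifford algebras are all isomorphic to $\End\KK^{2|2}$. The category is then
semisimple, with two absolutely simple modules $W_k$ and $\Pi W_k$ for each $k\ge1$. Over $\sl(2)$, each is
$(F(k)\oplus F(k-2))\otimes\KK^{1|1}$, where $F(-1)=0$. Thus the reduction of $W_k$ modulo $t$ is composed of $K_k$ and $K_{k-2}$, up to
parity, and is multiplicity free. Each simple $S$ occurs in the reductions of exactly two of these modules, say $W$ and~$W'$. For $S=K_j$ with
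$j\ge1$ they have indices $j$ and $j+2$; for the factors of $K_0$ they are $W_2$ and $\Pi W_2$. By Brauer reciprocity,
\[
\KK\otimes P_S=W\oplus W'.
\]

\emph{The socle of $P_S/tP_S$ is $S$.} The top exterior power of the odd part is the trivial even module, so induction from $\sl(2)$ to $\A/t\A$
agrees with coinduction. Hence $P_S/tP_S$ is an indecomposable injective $\A/t\A$-module. Its simple socle lies in the reductions of both pure
sublattices $P_S\cap W$ and $P_S\cap W'$. The only common constituent is $S$, unless $b=0$ and $S$ is $\CC$ or $\Pi\CC$. In that case $P_S$ has
rank $16$, so $P_S/tP_S$ is the whole module coinduced from $S$, and it contains~$S$.

\emph{A central element.} Put $\omega=\psi_1\psi_2\psi_3\partial'$. We have $\psi_1\psi_2\psi_3\psi_i=\frac t2\psi_j\psi_k$,
$(\psi_j\psi_k)^2=-t^2/4$ and $(\psi_1\psi_2\psi_3)^2=-t^3/8$. Substituting these shows that $\omega\in\A$. It commutes with $\sl(2)$ and
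anticommutes with the odd generators, and on $W_k$ we have $\omega^2=t^2(4tc_2-k^2)/32$. The product of $\omega$ with the parity operator is
therefore a natural endomorphism of all modules. It acts on $W_k$ and $\Pi W_k$ by opposite scalars, congruent to $\pm\kappa kt$ modulo $t^2$,
where $\kappa^2=-1/32$. Its values on $W$ and $W'$ thus differ by $t$ times a unit. Consequently $t$ times the projection to $W$ preserves~$P_S$.

\emph{Lattices.} Let $X_S$ be the projection of $P_S$ to $W$, and put $Y_S=P_S\cap W$. Then $tX_S\subseteq Y_S\subsetneq X_S$, the last inclusion
being strict because $P_S$ is indecomposable. The lattice $X_S$ has top $S$, and $W/Y_S$ has socle~$S$.

For an $\A$-lattice $X\subset W$, write $X(S)=\Hom(P_S,X)$. This is an $R$-lattice in the line $\Hom(P_S,W)$, and $Y_S(S)=tX_S(S)$. If
$X(S)\supseteq X_S(S)$, then $X\supseteq X_S$, because $X_S$ has top~$S$. Otherwise $X(S)\subseteq Y_S(S)$, and then $X\subseteq Y_S$, because $W/Y_S$ has
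socle~$S$. So $Y_S=\rad X_S$, and $X_S$ is comparable with every lattice in~$W$. Every lattice is a sum of scalar multiples of the lattices $X_{S'}$,
where $S'$ runs over the constituents of~$W$. Hence the lattices in $W$ form a chain, and
\[
\rad P_S=(P_S\cap W)\oplus(P_S\cap W')
\]
is a sum of two uniserial modules.

The quiver therefore consists of one oriented cycle for each of the modules $W_k$ and $\Pi W_k$, passing through its constituents. Each vertex lies on
two cycles. Consecutive arrows from different cycles have product zero, since they factor through non-isomorphic simple modules over~$\KK$. So every
finite-dimensional quotient is Morita equivalent to a special biserial algebra, and is tame~\cite{WW}.
\end{proof}

We also need two results from~\cite{SS}. In a basic classical supergroup of defect one, a maximal torus and the root spaces for $\pm\beta$, with $\beta$
isotropic, generate a splitting subgroup. In $\mathrm Q(3)$, the subgroup $\mathrm Q(2)\times\mathrm Q(1)$ is splitting.

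\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{necessity} and Proposition~\ref{small}, it remains to show that (b) implies tameness. By Lemma~\ref{pullback} we may assume that $G$ is
generated by $\g_\od$ and~$U$. Then $G$ is a central extension of the adjoint supergroup of $\bar\fd=\fd/\text{centre}$. The identity component of
the kernel is $Z\times U$, with $Z$ a torus.

Let $\bar\fd=\spe(2)$. Fix the character by which $Z$ acts, and let $t$ act as $\nu$, or as $0$ if $U=1$. The $G$-modules with this character form a full
subcategory of the modules over an algebra $\A$ as in Proposition~\ref{order}. If $U\ne1$, the condition on $B$ says exactly that $\alpha\ne0$. If $U=1$ we may
take $\alpha=1$. So $G$ is tame.

Let $\bar\fd=\psq(3)$, and let $K\subseteq G$ be the preimage of the image of $\mathrm{SQ}(3)\cap(\mathrm Q(2)\times\mathrm Q(1))$. Then
$G/K=\mathrm Q(3)/(\mathrm Q(2)\times\mathrm Q(1))$, so $K$ is splitting. The odd part of $K$ generates a central extension of $\spe(2)$. If $U\ne1$, then $B$ is a
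nonzero multiple of the trace form on $\g_\od\cong\sl(3)$, so it is nonzero on the~$\psi_x$. Thus $K$ is tame by the previous case, and $G$ is tame by
Lemma~\ref{pullback}.

Let $\bar\fd$ have defect one. The subgroup $K$ with even part $TU$ and odd part $\g_\beta\oplus\g_{-\beta}$ is splitting, since $G/K$ does not change under central
extension. The $G_\ev$-module $\g_\od$ is either irreducible or a sum of two non-isomorphic dual irreducibles. So, if $U\ne1$, the nonzero invariant form $B$ is
nondegenerate, and it pairs $\g_\beta$ with~$\g_{-\beta}$. Thus $K$ is tame by Proposition~\ref{small}, and so is~$G$.
\end{proof}

\section{Lie superalgebras}

Now let $\g$ be any finite-dimensional Lie superalgebra. For a faithful module $E$, let $G_E\subseteq\GL(E)$ be the smallest subgroup whose Lie superalgebra
contains~$\g$. It is connected and has odd part $\g_\od$. The finite-dimensional quotients of $U(\g)$ are precisely the duals of the finite-dimensional
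subcoalgebras of the various $\CC[G_E]$. So $\g$ is tame if and only if every $G_E$ is tame.

We may enlarge $E$ at will. Let it contain a $\g_\ev$-submodule on which $\g_\ev/[\g_\ev,\g_\ev]$ acts faithfully by nilpotent matrices; this can be arranged by
induction from~$\g_\ev$. Then $\fu$ contains $\rad\g_\ev\cap[\g_\ev,\g_\ev]$ and maps onto $\g_\ev/[\g_\ev,\g_\ev]$. Hence $\dim U\ge\dim\rad\g_\ev$, and
Theorem~\ref{blocks} gives the following.

\begin{cor}\label{cartan}
If $\dim\rad\g_\ev\ge2$, then every block of the category of finite-dimensional $\g$-modules is wild. This applies to $W(n)$ for $n\ge3$, to $S(n)$ and
$\tilde S(n)$ for $n\ge4$, and to $H(n)$ for $n\ge5$.
\end{cor}

\begin{thm}\label{thm:lie}
A finite-dimensional complex Lie superalgebra is tame if and only if it is the direct sum of some simple Lie algebras, some algebras $\osp(1|2k)$, and one
algebra from the list~\eqref{list}.
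\end{thm}
\begin{proof}
Ideals that are simple Lie algebras or of type $\osp(1|2k)$ are direct summands with semisimple representation theory, so we may assume that there are none. By
Corollary~\ref{cartan} we may also assume that $\g_\ev$ is semisimple, or is the direct sum of a semisimple algebra and a line~$\CC z$.

In the first case $U=1$. In the second, $\fu$ is spanned by the nilpotent part of $z$, and $B$ is the coefficient of $z$ in the bracket. The condition
$[\fu,\g_\od]=0$ then says that $z$ acts semisimply on~$\g_\od$. We apply Theorem~\ref{thm:main} to~$G_E$.

Consider (a), using the inclusion in Proposition~\ref{small}. If $\g_\ev$ is semisimple, then $\g_\od$ is abelian, and we obtain $0$, $\CC^{0|1}$, $\CC^{0|2}$ and
$\sl(2)\ltimes\CC^{0|2}$. Otherwise the semisimple part preserves a nondegenerate symmetric form in dimension at most two. So it acts trivially, and is zero. The
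identity $B(x,x)[z,x]=0$ shows that $z$ is central. We obtain $\CC$, $\mathrm q(1)$ and $\sl(1|1)$.

Consider (b). If $z$ is present, then $B\ne0$ forces $z\in\fd$. A complementary ideal to $\fd_\ev$ in $\g_\ev$ is then semisimple and commutes with $\fd_\ev$. It acts
trivially on $\g_\od$, whose $\fd_\ev$-module decomposition is multiplicity free, so it is zero. Thus $\g=\fd$.

If $\g_\ev$ is semisimple, we obtain $\spe(2)$, $\psq(3)$, and the algebras of defect one other than $\sl(1|n)$ and $\osp(2|2n)$. If $z$ is present and $\fd$ has no centre,
we obtain $\sl(1|n)$ and $\osp(2|2n)$. If $z$ is central, then $\g$ is an extension by $\CC z$ of an algebra with semisimple even part, and $B$ is a nonzero invariant symmetric
form on its odd part. For the algebras of defect one the odd part is irreducible and symplectic, so there is no such form. For $\psq(3)$ the form is unique up to a scalar, and
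gives $\mathrm{sq}(3)$. For $\spe(2)$ we need $c_1\ne0$, which gives $\widehat{\spe}(2)$ and $\mathrm q(2)$.

Conversely, for each of these algebras every sufficiently large $G_E$ satisfies (a) or~(b), so all of them are tame.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BKN} I.~Bagci, J.~Kujawa and D.~Nakano, Cohomology and support varieties for Lie superalgebras of type $W(n)$, arXiv:0806.3740.
\bibitem{BD} V.~Bondarenko and Yu.~Drozd, The representation type of finite groups, \emph{Zap. Nauchn. Sem. LOMI} 71 (1977).
\bibitem{Cheng} S.-J.~Cheng, Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras, \emph{J. Algebra} 173 (1995).
\bibitem{CB} W.~Crawley-Boevey, Functorial filtrations II: clans and the Gelfand problem, \emph{J. London Math. Soc.} 40 (1989).
\bibitem{Del} P.~Deligne, Cat\'egories tensorielles, \emph{Mosc. Math. J.} 2 (2002).
\bibitem{Drozd} Yu.~Drozd, Tame and wild matrix problems, in \emph{Lecture Notes in Math.} 832, Springer, 1980.
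\bibitem{GP} I.~Gelfand and V.~Ponomarev, Indecomposable representations of the Lorentz group, \emph{Russian Math. Surveys} 23 (1968).
\bibitem{Ger1} J.~Germoni, Indecomposable representations of special linear Lie superalgebras, \emph{J. Algebra} 209 (1998).
\bibitem{Ger2} J.~Germoni, Indecomposable representations of $\osp(3,2)$, $D(2,1;\alpha)$ and $G(3)$, \emph{Bol. Acad. Nac. Cienc. (C\'ordoba)} 65 (2000).
\bibitem{Gor} M.~Gorelik, On the ghost centre of Lie superalgebras, \emph{Ann. Inst. Fourier} 50 (2000).
\bibitem{GrS} N.~Grantcharov and V.~Serganova, Extension quiver for Lie superalgebra $\mathfrak q(3)$, \emph{SIGMA} 16 (2020), 141.
\bibitem{GS} C.~Gruson and V.~Serganova, Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras, \emph{Proc. London Math. Soc.} 101 (2010).
\bibitem{Kac} V.~Kac, Lie superalgebras, \emph{Adv. Math.} 26 (1977).
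\bibitem{Kos} B.~Kostant, A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups, \emph{Duke Math. J.} 100 (1999).
\bibitem{Mak} I.~Makedonskyi, On wild and tame finite-dimensional Lie algebras, \emph{Funct. Anal. Appl.} 47 (2013).
\bibitem{Mar} L.~Martirosyan, The representation theory of the exceptional Lie superalgebras $F(4)$ and $G(3)$, \emph{J. Algebra} 419 (2014).
\bibitem{MM} V.~Mazorchuk and V.~Miemietz, Serre functors for Lie algebras and superalgebras, \emph{Ann. Inst. Fourier} 62 (2012).
\bibitem{dlP} J.~A.~de la Pe\~na, On the dimension of the module-varieties of tame and wild algebras, \emph{Comm. Algebra} 19 (1991).
\bibitem{Santos} J.~C.~Santos, Zuckerman functors for Lie superalgebras, \emph{J. Lie Theory} 9 (1999).
\bibitem{SS} V.~Serganova and A.~Sherman, Splitting quasireductive supergroups and volumes of supergrassmannians, \emph{Selecta Math.} 29 (2023).
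\bibitem{SSV} V.~Serganova, A.~Sherman and D.~Vaintrob, Sylow theorems for supergroups, arXiv:2404.11077.
\bibitem{Sho} N.~Shomron, Blocks of Lie superalgebras of type $W(n)$, arXiv:math/0009103.
\bibitem{WW} B.~Wald and J.~Waschb\"usch, Tame biserial algebras, \emph{J. Algebra} 95 (1985).
\end{thebibliography}

\end{document}
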